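\documentclass[11pt]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\ep}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EO}{\mathcal{O}_{\epsilon}[G]}
\newcommand{\UP}{U_{\epsilon}^{\geq 0}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}

\title{The fibres of quantised function algebras at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The quantised function algebra $\EO$ of a semisimple group $G$ at a root of unity of odd order $\ell$ has a finite dimensional fibre $\EO(g)$ over each $g\in G$. Brown and Gordon identified these algebras at the fully Azumaya points. We identify all of them: each is a matrix ring over a skew group ring of an explicit twist of a small quantum Schubert cell algebra. Their quivers and Cartan matrices follow. When $G$ is simply-laced and $\ell$ exceeds twice every coefficient of the highest root, we also give a complete set of isomorphism invariants in terms of the Weyl group. The same results hold for the quantised Borel algebra $\UP$.
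\end{abstract}
\maketitle

\section{Introduction}
\subsection{}\label{I1}
Let $G$ be a simply connected semisimple complex algebraic group of rank $r$, with Weyl group $W$, root lattice $Q$ and weight lattice $P$. Let $\ep$ be a primitive $\ell$th root of unity, where $\ell\geq3$ is odd, and prime to $3$ if $G$ has a factor of type $G_2$. The quantised function algebra $\EO$ of De Concini and Lyubashenko \cite{DL} is finite over a central copy of $\mathcal O[G]$. It therefore gives a family of algebras
\[
\EO(g)=\EO/\mathfrak m_g\EO\qquad(g\in G)
\]
of dimension $\ell^{\dim G}$. The isomorphism class of $\EO(g)$ depends only on the double Bruhat cell $X_{w_1,w_2}=B^+w_1B^+\cap B^-w_2B^-$ containing $g$; see \cite[Section 9]{DL} or \cite[Section 6]{BG2}.

\subsection{}\label{I2}
For good $\ell$, De Concini and Procesi \cite{DP2} found the number and dimension of the simple $\EO(g)$-modules. Gordon \cite{Go} presented $\EO(1)$ by a quiver with relations. Brown and Gordon \cite{BG1}, also for good $\ell$, found the representation type and the number of blocks for every $g$, and identified the algebra itself when $g$ is fully Azumaya. For other $g$ they showed that it is a matrix ring over a skew group ring of some local algebra. They deduced, for $\ell$ prime to the order of $w_2^{-1}w_1$, that the quiver of a block is a Cayley graph with multiple edges. Neither the local algebra nor the edges were identified. They also asked which Weyl group data determine $\EO(g)$ up to isomorphism \cite[1.9]{BG1}.

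Later work on related families treats fibres over the full centre \cite{Pa}, Azumaya loci of cluster algebras \cite{MNTY}, certain fibres of quantum skew-symmetric matrices \cite{TZ}, and a comparison between the fibres of quantum symmetric spaces and those of quantum Schubert cells \cite{SZ}. As far as we know, the structure of $\EO(g)$ for general $g$ and the isomorphism problem have both remained open.

\subsection{}\label{I3}
For $y\in W$ let $\uu[y]$ be the subalgebra of the small quantum group generated by the root vectors of a reduced word for $y$. This is a local algebra of dimension $\ell^{l(y)}$, where $l$ is the length function. Let $g\in X_{w_1,w_2}$, and put
\[
w=w_2^{-1}w_1,\qquad \Gamma=Q/(\ell Q+(1-w)P).
\]
We prove the following.
\begin{itemize}
\item (Theorem \ref{main}) For every $g$, and every $\ell$ as in \ref{I1},
\[
\EO(g)\cong\Mat_d\Big(\big(\uu[w_1w_0]\otimes\uu[w_2^{-1}w_0]\big)^{\sigma}*\widehat\Gamma\Big),
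\qquad d^2|\Gamma|=\ell^{r+l(w_1)+l(w_2)}.
\]
Here $\widehat\Gamma$ is the character group of $\Gamma$, and $\sigma$ is a cocycle twist given by a Cayley transform built from $w_1$ and $w_2$.
\item (Corollary \ref{quiver}) The quiver of $\EO(g)$ has vertex set $\Gamma$. For $i=1,2$ it has one arrow $a\to a+\beta$ for each member $\beta$ of $\{\beta>0:w_i\beta>0\}$ which is not a sum of two members of this set. It has no other arrows.
\item (Theorem \ref{iso}) Let $G$ be simply-laced, and let $\ell>2n_0$, where $n_0$ is the largest coefficient of a simple root in a root. Then $\EO(g)$ is classified up to isomorphism by its number of blocks and an explicit quadruple. The quadruple consists of a Dynkin diagram, an element of its Weyl group, a sublattice of its root lattice, and an alternating form on that sublattice.
\end{itemize}
The condition $\ell>2n_0$ always holds in type $A$. It means $\ell\geq5$ in type $D$, and $\ell\geq7,9,13$ in types $E_6,E_7,E_8$. Each result has a counterpart for the fibres $\UP(b)$, $b\in B^-$, of the quantised Borel algebra, and we prove the two versions together.

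\subsection{}\label{I4}
The first theorem is modelled on the local product decomposition of the flag variety along a Schubert cell \cite[Lemma A4]{KL}. The tool is Cauchon's method of deleting derivations \cite{C}, which was adapted to roots of unity in \cite{Ha,LLR}; for generic $q$ its relation to the Bruhat stratification is described in \cite{GY}. We check that it respects the Frobenius centre, and we stop the algorithm after $l(w_1)+l(w_2)$ steps. This separates a finite quantum torus from a nilpotent part. Splitting a matrix algebra off the torus produces the twist.

For the isomorphism problem we use the standard device of comparing gradings through the conjugacy of maximal tori. This reduces the question to one about graded isomorphisms between twists of the algebras $\uu[y]$. We then recover $y$ one letter at a time from the skew derivations of $\uu[y]$. The answer is similar in form to Yakimov's classification of the twists of $U_q^+(\g)$ for generic $q$ \cite[Theorem 6.9]{Y}, and to Richmond and Slofstra's classification of Schubert varieties \cite{RS}. We use neither result.

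\subsection{}\label{I5}
Section 2 collects what we need from the literature. Sections 3 and 4 prove the structure theorem, and Section 5 deduces the quivers. Sections 6 and 7 treat the isomorphism problem.

We do not solve that problem in all cases. If $G$ is not simply-laced and $\ell>2n_0$, Theorem \ref{reduction} reduces it to the graded question, but we have not translated the answer into Weyl group data. For $\ell\leq 2n_0$ we obtain only the invariants of Section 5.

\section{Notation and recollections}
\subsection{}\label{roots}
Let $\g$ be a semisimple Lie algebra with roots $\Phi$ and simple roots $\alpha_i$, $i\in I$. Normalise the invariant form so that short roots have square length $2$ in each simple factor. Then $(\beta,\beta)$ is a unit modulo $\ell$ for every root $\beta$. For $J\subseteq I$ let $Q_J$ be the span of the $\alpha_j$ with $j\in J$.

Given a reduced word $y=s_{i_1}\cdots s_{i_n}$, write
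\[
y_{\leq k}=s_{i_1}\cdots s_{i_k},\qquad \beta_k=y_{\leq k-1}\alpha_{i_k},\qquad \supp y=\{i_1,\dots,i_n\}.
\]
The $\beta_k$ form the set $\Psi_y=\{\beta>0:y^{-1}\beta<0\}$, which spans $Q_{\supp y}$ \cite[Lemma 6.6]{BG1}. The element $y_{\leq k}^{-1}$ makes $\beta_1,\dots,\beta_k$ negative and the later roots positive.

Let $\II_y$ be the set of \emph{indecomposable} roots of $\Psi_y$, those which are not a sum of two members of $\Psi_y$. Such a root is not a sum of more than two members either. Indeed, the summands could be ordered so that all partial sums are roots, and these would lie in $\Psi_y$.

\subsection{}\label{pbw}
We follow \cite{J} for $U_q(\g)$, its coproduct and its braid automorphisms $T_i$. The algebra $\EO$ is formed from matrix coefficients using this coproduct. Let $\A=\C[q]_{(q-\ep)}$, let $U^+_\A$ be the $\A$-algebra generated by the $E_i$, and let $U^+_\ep$ be its specialisation at $q=\ep$. These algebras are $Q$-graded, and $|x|$ denotes the degree of $x$. The facts below are in \cite[Chapter 8]{J}, \cite{DP1} and \cite{L}.

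A reduced word for $w_0$ gives root vectors $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k}$ for $1\leq k\leq N=l(w_0)$. The ordered monomials in them, in either order, form a basis of $U^+_\A$. For $j<k$,
\begin{equation}\label{LS}
E_{\beta_j}E_{\beta_k}-q^{(\beta_j,\beta_k)}E_{\beta_k}E_{\beta_j}\in\A\langle E_{\beta_{j+1}},\dots,E_{\beta_{k-1}}\rangle .
\end{equation}
So the algebra generated by consecutive root vectors is a skew polynomial ring in the first of them, and also in the last.

The elements $E_\beta^\ell$ are central in $U_\ep^+$. They generate a polynomial algebra $Z^+$, independent of the word, which is closed under the Poisson bracket $\{x,x'\}=[x,x']/(q-\ep)|_{q=\ep}$. The quotient $\uu^+=U_\ep^+/(E_\beta^\ell)$ is the positive part of the small quantum group $\uu$, on which the $T_i$ still act.

If the word for $w_0$ begins with a word for $y$, then the $E_\beta$ with $\beta\in\Psi_y$ generate a subalgebra $\uu[y]$ of $\uu^+$ which depends only on $y$. Its defining relations are (\ref{LS}) at $q=\ep$ and $E_\beta^\ell=0$. If $l(xy)=l(x)+l(y)$, then $T_x\uu[y]$ is the subalgebra of $\uu[xy]$ generated by the last $l(y)$ root vectors.

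\subsection{}\label{strata}
Under the Drinfeld pairing, the monomials $F_{\beta_N}^{m_N}\cdots F_{\beta_1}^{m_1}$ and $E_{\beta_N}^{m_N}\cdots E_{\beta_1}^{m_1}$ form dual bases up to scalars \cite[8.29]{J}. The induced pairing of $\uu^-$ with $\uu^+$ is nondegenerate.

Let $N^\pm$ be the unipotent radical of $B^\pm$. The pairing and the quantum Frobenius map identify $Z^+$ with $\mathcal O[N^-]$. Under this identification $E_{\beta_k}^\ell$ is a nonzero multiple of the coordinate $z_k$ of the point
\begin{equation}\label{coords}
x_{-\beta_N}(z_N)\cdots x_{-\beta_1}(z_1)\in N^-.
\end{equation}
For $v\in W$ the variety $Y_v=N^-\cap B^+vB^+$ is irreducible of dimension $l(v)$. Since $X_{v,e}=Y_vT$ is a $T$-orbit of symplectic leaves of $B^-$, the ideal of $\overline{Y_v}$ is a graded Poisson ideal of $Z^+$, and the fibres of $\UP$ over $X_{v,e}$ are all isomorphic \cite{DKP,DL}.

\subsection{}\label{bigcell}
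Let $\tau$ be the identity or, when $\g$ is a sum of two copies of one algebra, the interchange of the copies. Define $\HH$ by adjoining to $U_\ep^+$ the group $\{K_\mu:\mu\in P^\tau\}$, with $K_\mu x=\ep^{(\mu,|x|)}xK_\mu$. For $n\in N^-$, let $\HH(n)$ be the quotient obtained by evaluating $Z^+$ at $n$ and putting $K_{\ell\mu}=1$. Other nonzero values of the $K_{\ell\mu}$ give the same algebra, by rescaling. The next result restates \cite[Theorem 4.6 and Section 6]{DL}.

\begin{prop}
(i) Take $\g=\mathrm{Lie}(G)$ and $\tau=1$. If $b\in X_{w,e}$, then $\UP(b)\cong\HH(n)$ for every $n\in Y_w$.

(ii) Take $\g=\mathrm{Lie}(G\times G)$, with $\tau$ the interchange. If $g\in X_{w_1,w_2}$, then $\EO(g)\cong\HH(n)$ for every $n\in Y_{(w_1^{-1},w_2)}$.
\end{prop}
\begin{proof}
In (i) we have $\HH=\UP$. For (ii) we only need to keep track of conventions. A point $n_-tn_+$ of $N^-TN^+$ lies in $X_{w_1,w_2}$ exactly when $n_-\in Y_{w_1}$ and $n_+\in B^-w_2B^-$. By \cite{DL}, the localisation of $\EO$ over $N^-TN^+$ is a skew group ring of $P$ over the tensor product of the quantised functions of $n_-$ and those of $n_+$.

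The pairing of \cite[6.12]{J} identifies the first factor with $(U_\ep^+)^{\mathrm{op}}$, and the second with the algebra generated by the $F_iK_i$. An element $\lambda\in P$ acts on the $i$th generator of either factor by $\ep^{(\lambda,\alpha_i)}$. Convert both factors to $U_\ep^+$, using the anti-automorphism fixing the $E_i$ and the isomorphism $F_iK_i\mapsto E_i$. Up to conjugation by $T$, these maps induce inversion on $N^-$ and the Chevalley involution $N^+\to N^-$. They carry $Y_{w_1}$ to $Y_{w_1^{-1}}$, and $N^+\cap B^-w_2B^-$ to $Y_{w_2}$.
\end{proof}

\subsection{}\label{twists}
Let $R$ be an algebra graded by a lattice $L$, and let $\sigma$ be a $\C^*$-valued $2$-cocycle on $L$. The \emph{twist} $R^\sigma$ is $R$ with the product $x*x'=\sigma(|x|,|x'|)xx'$. Up to graded isomorphism it depends only on the alternating bicharacter
\[
[\sigma](\gamma,\gamma')=\sigma(\gamma,\gamma')\sigma(\gamma',\gamma)^{-1}.
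\]
Every alternating bicharacter of a sublattice $\Lambda$ is the restriction of some $[\sigma]$, as one sees from a basis of $L$ adapted to $\Lambda$.

Suppose that $\Gamma=L/\Lambda$ is finite. Using matrix units $e_{a,b}$ indexed by $\Gamma$, put
\[
\CC(R,\Lambda)=\bigoplus_{a\in\Gamma,\ \gamma\in L}e_{a+\gamma,a}\otimes R_\gamma\ \subseteq\ \Mat_{\Gamma}(R).
\]
This is isomorphic to the skew group ring $R*\widehat\Gamma$. We write $e_a$ for $e_{a,a}\otimes1$, and $xe_a$ for $e_{a+|x|,a}\otimes x$.

\section{Deleting derivations}
\subsection{}\label{onestep}
Fix $v\in W$ of length $t$, and a reduced word for $w_0$ beginning with a word for $v$. Let $D_k$ be the $\A$-algebra generated by $E_{\beta_k},\dots,E_{\beta_N}$, and let $Z_k=\C[E_{\beta_k}^\ell,\dots,E_{\beta_N}^\ell]$. Fix $k$, and write $X=E_{\beta_k}$, $\beta=\beta_k$ and $D=D_{k+1}$. By (\ref{LS}),
\[
Xx=q^{(\beta,|x|)}xX+\delta(x)\qquad(x\in D),
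\]
where $\delta:D\to D$ has degree $\beta$. Some linear form is negative on $\beta$ and positive on the later roots. Hence $\delta$ is locally nilpotent, and we may invert $X$. Let $D[X^{\pm1}]$ denote the skew Laurent ring in which $Xx=q^{(\beta,|x|)}xX$.

\begin{lem}
There is a graded $\A$-algebra isomorphism $\theta:D[X^{\pm1}]\to D_k[X^{-1}]$ fixing $X$. At $q=\ep$ it maps $Z_{k+1}[X^{\pm\ell}]$ onto $Z_k[X^{-\ell}]$.
\end{lem}
\begin{proof}
Put $p=q^{(\beta,\beta)}$. Over $\C(q)$, Cauchon's map \cite{C} is
\[
\theta(x)=\sum_{n\geq0}\frac{q^{-n(\beta,|x|)}}{(1-p)\cdots(1-p^n)}\,\delta^n(x)X^{-n}\qquad(x\in D).
\]
Comparing coefficients shows that $X\theta(x)=q^{(\beta,|x|)}\theta(x)X$. Comparing leading terms shows that no other element of degree $|x|$ in $x+\sum_{n>0}DX^{-n}$ has this property. Therefore $\theta$ is multiplicative.

Since $X^\ell$ is central at $q=\ep$, the constant term $\delta^\ell(x)$ of $X^\ell x$ is divisible by $q-\ep$. So $\delta'=\delta^\ell/(q-\ep)$ preserves $D$. The denominator $(1-p)\cdots(1-p^n)$ is a unit of $\A$ times $(q-\ep)^{\lfloor n/\ell\rfloor}$. Hence $\theta$ is defined over $\A$. It is unitriangular with respect to the powers of $X$, and in each degree these powers are bounded below. So $\theta$ is bijective.

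Now put $q=\ep$ and take $z\in Z_{k+1}$. Then $\delta(z)=0$, because $z$ is central. Also $\delta'(z)$ is the constant term of $\{X^\ell,z\}$, which lies in $Z^+\cap D_k=Z_{k+1}[X^\ell]$. Thus $\delta'(z)\in Z_{k+1}$. It follows that $\theta(z)$ is $z$ plus a linear combination of the elements $\delta'^m(z)X^{-\ell m}$ with $m>0$. Unitriangularity gives the last assertion.
\end{proof}

\subsection{}\label{locate}
Apply the lemma for $k=1,\dots,t$ in turn. Each $\theta$ is graded, so the commutation relations with the variables already inverted are preserved. We obtain an embedding of $U_\A^+$ in the algebra generated by $D_{t+1}$ and units $X_1,\dots,X_t$ of degrees $\beta_1,\dots,\beta_t$, subject to
\begin{equation}\label{torus}
X_jx=q^{(\beta_j,|x|)}xX_j\qquad\text{for }x\in D_{t+1}\text{ and for }x=X_k,\ k>j.
\end{equation}
At $q=\ep$ this embedding is a central localisation. It takes $Z^+$ to the coordinate ring
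\[
\C[x_1^{\pm1},\dots,x_t^{\pm1}]\otimes Z_{t+1},\qquad x_j=X_j^\ell,
\]
of an open subset $\Omega\cong(\C^*)^t\times\C^{N-t}$ of $N^-$.

At the $k$th step, $\delta$ and $\delta'$ preserve the algebra generated by $E_{\beta_{k+1}},\dots,E_{\beta_t}$, by (\ref{LS}). So each $x_j$ is a rational function of $z_1,\dots,z_t$, and $\Omega$ is defined by the nonvanishing of a polynomial in these coordinates.

\begin{lem}
$Y_v$ meets $\Omega$, and $\overline{Y_v}\cap\Omega=(\C^*)^t\times\{0\}$.
\end{lem}
\begin{proof}
Choose $n$ in the dense open subset $\Omega\cap vN^-B^+$ of $N^-$. We can write
\[
n\in n_1n_2vB^+,\qquad n_1\in N^-\cap vN^-v^{-1},\quad n_2\in N^+\cap vN^-v^{-1}.
\]
Then $n_1^{-1}n\in Y_v$. The group $N^-\cap vN^-v^{-1}$ is the product of the root subgroups for $-\beta_{t+1},\dots,-\beta_N$. By (\ref{coords}), $n_1^{-1}n$ has the same coordinates $z_1,\dots,z_t$ as $n$, so it lies in $\Omega$.

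The ideal of $\overline{Y_v}\cap\Omega$ is graded and Poisson. It is therefore stable under the derivation $\ep\ell^{-2}x_j^{-1}\{x_j,-\}$, and under the derivation which multiplies an element of degree $\ell\gamma$ by $(\beta_j,\gamma)$. By (\ref{torus}), the second minus the first is
\[
(\beta_j,\beta_j)\,x_j\frac{\partial}{\partial x_j}+2\sum_{k<j}(\beta_j,\beta_k)\,x_k\frac{\partial}{\partial x_k}.
\]
So the ideal is stable under every $x_j\partial/\partial x_j$, and $\overline{Y_v}\cap\Omega=(\C^*)^t\times Y'$ for some $Y'$. As $\dim Y_v=t$, the set $Y'$ is finite. It is also $T$-stable, and the generators of $Z_{t+1}$ have nonzero weights. Hence $Y'=\{0\}$.
\end{proof}

\subsection{}\label{split}
Let $\TT$ be the algebra generated by $X_1,\dots,X_t$ and the $K_\mu$, $\mu\in P^\tau$. Its relations are (\ref{torus}) at $q=\ep$, together with
\[
K_\mu K_{\mu'}=K_{\mu+\mu'},\qquad K_\mu X_j=\ep^{(\mu,\beta_j)}X_jK_\mu,\qquad X_j^\ell=K_{\ell\mu}=1.
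\]
It is a twisted group algebra of $(\Z/\ell\Z)^t\oplus P^\tau/\ell P^\tau$. For a monomial $m=K_\mu X_1^{m_1}\cdots X_t^{m_t}$ and $\gamma\in Q$, put
\begin{equation}\label{chi}
\xi=\sum_jm_j\beta_j,\qquad \chi_\gamma(m)=\ep^{(\mu+\xi,\gamma)}.
\end{equation}
For a graded algebra $R$, let $\TT\ltimes R$ be the algebra on $\TT\otimes R$ in which $mx=\chi_{|x|}(m)xm$.

\begin{prop}
For $n\in Y_v$ we have $\HH(n)\cong\TT\ltimes T_v\uu[v^{-1}w_0]$.
\end{prop}
\begin{proof}
By Proposition \ref{bigcell} we may take $n\in Y_v\cap\Omega$. By Lemma \ref{locate}, the generators of $Z_{t+1}$ vanish at $n$, while the $x_j$ do not. Rescale the $X_j$ so that $X_j^\ell=1$. The quotient of $D_{t+1}$ at $q=\ep$ by the elements $E_\beta^\ell$ is $T_v\uu[v^{-1}w_0]$.
\end{proof}

\section{The structure of the fibres}
\subsection{}\label{peel}
The following lemma is general. Let $\TT$ be a twisted group algebra of a finite abelian group $H$, and call the nonzero multiples of its standard basis elements monomials. Let $R$ be graded by a lattice $L$, let $\gamma\mapsto\chi_\gamma$ be a homomorphism $L\to\widehat H$, and define $\TT\ltimes R$ as above.

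Let $\Lambda$ consist of those $\gamma\in L$ for which some monomial $m_\gamma$ satisfies
\begin{equation}\label{inner}
mm_\gamma=\chi_\gamma(m)m_\gamma m\qquad\text{for all monomials }m.
\end{equation}
For $\gamma,\gamma'\in\Lambda$ put $\omega(\gamma,\gamma')=\chi_{\gamma'}(m_\gamma)^{-1}$. This is the commutator of $m_{\gamma'}$ and $m_\gamma$, so it is a well-defined alternating bicharacter of $\Lambda$.

\begin{lem}
Suppose that every central monomial on which all the $\chi_\gamma$ are trivial is a scalar. If $[\sigma]$ restricts to $\omega$ on $\Lambda$, then
\[
\TT\ltimes R\cong\Mat_d\big(\CC(R^\sigma,\Lambda)\big),\qquad d^2[L:\Lambda]=|H|.
\]
\end{lem}
\begin{proof}
Let $H_0\subseteq H$ be the subgroup of central monomials. The simple $\TT$-modules all have the same dimension $d$, and they are distinguished by their characters on $H_0$. We have $\gamma\in\Lambda$ exactly when $\chi_\gamma$ is trivial on $H_0$. By hypothesis $L\to\widehat{H_0}$ is onto. So twisting by the $\chi_\gamma$ gives a simply transitive action of $\Gamma=L/\Lambda$ on the simple modules.

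Form the crossed product of $\TT$ by $L$, with units $u_\gamma$ satisfying
\[
mu_\gamma=\chi_\gamma(m)u_\gamma m,\qquad u_\gamma u_{\gamma'}=\sigma(\gamma,\gamma')^{-1}u_{\gamma+\gamma'}.
\]
For $\gamma\in\Lambda$ the elements $m_\gamma^{-1}u_\gamma$ centralise $\TT$. They commute with each other, because the $u_\gamma$ have the same commutators as the $m_\gamma$. Hence the subalgebra $\bigoplus_{\gamma\in\Lambda}\TT u_\gamma$ is a Laurent polynomial ring over $\TT$.

Extend a simple $\TT$-module to this subalgebra and induce it to the crossed product. The result is $V=\bigoplus_{a\in\Gamma}V_a$, where the $V_a$ are the distinct simple $\TT$-modules and $u_\gamma V_a=V_{a+\gamma}$. Thus $\TT u_\gamma$ acts faithfully on $V$, with image $\bigoplus_a\mathrm{Hom}(V_a,V_{a+\gamma})$. The map
\[
\TT\ltimes R\longrightarrow\mathrm{End}(V)\otimes R^\sigma,\qquad mx\longmapsto mu_{|x|}\otimes x,
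\]
is therefore an injective homomorphism with image $\Mat_d(\CC(R^\sigma,\Lambda))$.
\end{proof}

Taking $\TT=\C\widehat\Gamma$ in the lemma shows that, up to isomorphism, $\CC(R^\sigma,\Lambda)$ depends on $\sigma$ only through the restriction of $[\sigma]$ to $\Lambda$.

\subsection{}\label{compute}
We return to the algebra $\TT$ of \ref{split}.

\begin{lem}
The hypothesis of Lemma \ref{peel} holds, and $\Lambda=\ell Q+(Q\cap(\tau-v)P)$. Moreover $\omega(\ell Q,\Lambda)=1$, and
\[
\omega\big((\tau-v)\lambda,\gamma'\big)=\ep^{((\tau+v)\lambda,\gamma')}
\]
whenever $\lambda\in P$, $(\tau-v)\lambda\in Q$ and $\gamma'\in\Lambda$.
\end{lem}
\begin{proof}
Use the notation (\ref{chi}). Testing (\ref{inner}) on the generators of $\TT$, we find that $m$ can serve as $m_\gamma$ exactly when, modulo $\ell$,
\begin{align}
(\mu',\gamma-\xi)&\equiv0&&(\mu'\in P^\tau),\label{c1}\\
(\gamma+\mu+\xi,\beta_k)&\equiv\Big(m_k\beta_k+2\sum_{j>k}m_j\beta_j,\ \beta_k\Big)&&(1\leq k\leq t).\label{c2}
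\end{align}
The right side of (\ref{c2}) is triangular in the $m_j$, with units on the diagonal. So if $\gamma=0$ and $\mu+\xi\in\ell P$, then all $m_j\equiv0$, and hence $\mu\in\ell P^\tau$. This verifies the hypothesis.

For $\lambda\in P$ put $m_j(\lambda)=(\lambda,\alpha_{i_j}^\vee)$, so that $m_j(\lambda)\beta_j=v_{\leq j-1}\lambda-v_{\leq j}\lambda$. With these exponents $\xi=(1-v)\lambda$, and the right side of (\ref{c2}) equals
\[
(v_{\leq k-1}\lambda+v_{\leq k}\lambda-2v\lambda,\ \beta_k)=-2(v\lambda,\beta_k).
\]
If $\gamma=(\tau-v)\lambda\in Q$, then these exponents and $\mu=-(1+\tau)\lambda$ solve (\ref{c1}) and (\ref{c2}). In this case $\mu+\xi=-(\tau+v)\lambda$, which gives the formula for $\omega$. For $\gamma\in\ell Q$ we can take $m_\gamma=1$.

Conversely, suppose that (\ref{c1}) and (\ref{c2}) hold. Choose $\lambda\in P$ with $-2v\lambda\equiv\gamma+\mu+\xi$ modulo $\ell P$. Triangularity gives $m_j\equiv m_j(\lambda)$, so we may assume that $\xi=(1-v)\lambda$. By (\ref{c1}), $(1+\tau)(\gamma-\xi)\in\ell Q$. After changing $\gamma$ by an element of $\ell Q$, we may therefore assume that $\zeta=\gamma-\xi$ satisfies $\tau\zeta=-\zeta$.

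Now $\zeta\equiv-2\lambda-\mu$ modulo $\ell P$. Applying $1-\tau$ gives $\zeta\equiv(\tau-1)\lambda$. For either choice of $\tau$, every anti-invariant element of $\ell P$ has the form $(\tau-1)\ell\lambda'$ with $\lambda'\in P$. Thus $\zeta=(\tau-1)(\lambda+\ell\lambda')$ for some $\lambda'$, and
\[
\gamma=(\tau-v)(\lambda+\ell\lambda')-\ell(1-v)\lambda'.
\]
The last term lies in $\ell Q$, as required.
\end{proof}

\subsection{}\label{main}
Let $Q$, $P$ and $W$ once more belong to $G$. We treat two cases, with the following data.
\begin{itemize}
\item For $F=\EO(g)$ with $g\in X_{w_1,w_2}$, put
\[
w=w_2^{-1}w_1,\qquad y=(w_1w_0,\,w_2^{-1}w_0)\in W\times W,\qquad t=l(w_1)+l(w_2),
\]
\[
L=Q\oplus Q,\qquad c(\lambda_1,\lambda_2)=(w_1\lambda_2,\,w_2^{-1}\lambda_1),\qquad \varrho(\gamma_1,\gamma_2)=w_1^{-1}\gamma_1+\gamma_2 .
\]
Here $c$ acts on $P\oplus P$, and $\uu[y]=\uu[w_1w_0]\otimes\uu[w_2^{-1}w_0]$.
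\item For $F=\UP(b)$ with $b\in X_{w,e}$, put $y=w^{-1}w_0$, $t=l(w)$, $L=Q$ and $\varrho=\mathrm{id}$. Let $c=w^{-1}$, acting on $P$.
\end{itemize}
In both cases put
\[
\Lambda=\varrho^{-1}\big(\ell Q+(1-w)P\big)\subseteq L,\qquad \Gamma=Q/(\ell Q+(1-w)P)\cong L/\Lambda .
\]

\begin{thm}
The group $\Lambda$ is generated by $\ell L$ and the elements $(c-1)\lambda$ which lie in $L$. It carries a unique alternating bicharacter $\omega$ such that
\[
\omega(\ell L,\Lambda)=1,\qquad \omega\big((c-1)\lambda,\gamma\big)=\ep^{((c+1)\lambda,\gamma)}.
\]
For any cocycle $\sigma$ on $L$ with $[\sigma]=\omega$ on $\Lambda$,
\[
F\ \cong\ \Mat_d\big(\CC(\uu[y]^\sigma,\Lambda)\big)\ \cong\ \Mat_d\big(\uu[y]^\sigma*\widehat\Gamma\big),\qquad d^2|\Gamma|=\ell^{r+t}.
\]
\end{thm}
\begin{proof}
Take $v=(w_1^{-1},w_2)$ in the first case and $v=w$ in the second, so that $y=v^{-1}w_0$ and $c=v^{-1}\tau$. Combine Propositions \ref{bigcell} and \ref{split} with Lemmas \ref{peel} and \ref{compute}. Then replace $T_v\uu[y]$ by $\uu[y]$, which changes degrees by $v^{-1}$. This gives the theorem, with $\Lambda$ described as in its first sentence.

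It remains to compare the two descriptions of $\Lambda$. In the second case they agree because $(w^{-1}-1)P=(1-w)P$. In the first case $\varrho$ is onto, and its kernel consists of the elements $(c-1)(0,\gamma)$ with $\gamma\in Q$. Also
\[
\varrho\big((c-1)(\lambda_1,\lambda_2)\big)=(w-1)w_1^{-1}\lambda_1,
\]
and $(c-1)(\lambda,\lambda)\in L$ for every $\lambda\in P$. So the descriptions agree here too.
\end{proof}

\section{Blocks and quivers}
\subsection{}\label{gens}
We first find minimal generators of $\uu[y]$. Let $R=\uu[y]$, with radical $R_+$.

\begin{lem}
The elements $E_\beta$, $\beta\in\II_y$, give a basis of $R_+/R_+^2$. For these $\beta$ we have $R_\beta=\C E_\beta$.
\end{lem}
\begin{proof}
If $\beta\in\II_y$, then $R_\beta=\C E_\beta$ and $R_+^2$ has no component of degree $\beta$, by \ref{roots}. Otherwise write $\beta=\beta_j+\beta_k$ in $\Psi_y$, with $k-j>0$ as small as possible. Then $(\beta_j,\beta_k)$ is a minimal pair for $\beta$ in the convex order of $\Phi^+$.

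For a minimal pair, the left side of (\ref{LS}) equals $[p+1]E_\beta$, where $p$ is the largest integer such that $\beta_k-p\beta_j$ is a root \cite[Section 4]{BKM}. Here $p\leq2$, and $p=2$ occurs only in type $G_2$. So $[p+1]\neq0$ at $q=\ep$, and $E_\beta\in R_+^2$.
\end{proof}

\subsection{}\label{quiver}
For $x\in W$ put $\Phi(x)=\{\beta>0:x\beta>0\}$, which equals $\Psi_{(w_0x)^{-1}}$. In the notation of \ref{main}, let $\Sigma$ be the disjoint union of $\Phi(w_1)$ and $\Phi(w_2)$ for $F=\EO(g)$, and let $\Sigma=\Phi(w)$ for $F=\UP(b)$. Call a member of $\Sigma$ indecomposable if it is indecomposable in its own set $\Phi(x)$.

\begin{cor}
(i) The simple $F$-modules $S_a$ are indexed by $a\in\Gamma$, and each has dimension $d$.

(ii) The quiver of $F$ has one arrow $a\to a+\beta$ for each $a\in\Gamma$ and each indecomposable $\beta\in\Sigma$, and no other arrows.

(iii) The multiplicity of $S_{a'}$ in the projective cover of $S_a$ is the number of tuples $(m_\beta)_{\beta\in\Sigma}$ with $0\leq m_\beta<\ell$ and $\sum m_\beta\beta=a'-a$ in $\Gamma$.

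(iv) The blocks correspond to the cosets of the subgroup of $\Gamma$ generated by $\Sigma$. Each is isomorphic to $\Mat_d(\CC(\uu[y]^\sigma,\Lambda\cap M))$, where $\uu[y]$ is now graded by $M=\Z\Psi_y$.

(v) $\EO(g)$ has $\ell^{|\mathfrak S|}$ blocks, where $\mathfrak S$ is the complement in $I$ of $J=\supp(w_0w_1)\cup\supp(w_0w_2)$.
\end{cor}
\begin{proof}
The map $\varrho$ identifies $\Psi_y$ with $\Sigma$, and matches the indecomposable roots. The algebra $\CC(\uu[y]^\sigma,\Lambda)$ is basic, with primitive idempotents $e_a$. The powers of its radical are obtained from those of $\uu[y]$, and twisting does not change these. So (i)--(iv) follow from Lemma \ref{gens} and the PBW basis.

For (v), the set $\Sigma$ spans $Q_J$. Since $w=(w_0w_2)^{-1}(w_0w_1)$ has support in $J$, we have $(1-w)P\subseteq Q_J$. The group of cosets in (iv) is therefore $Q/(\ell Q+Q_J)$.
\end{proof}

Part (v) is the count in \cite[Lemma 7.2]{BG1}, now valid for all $\ell$ as in \ref{I1}.

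\subsection{Examples}\label{examples}
Let $s(w)$ be the codimension of the fixed space of $w$.

(i) For good $\ell$ there are $\ell^{r-s(w)}$ simple modules \cite{DP2}. This can fail for bad $\ell$. In type $E_6$, let $w$ have order $3$ and no nonzero fixed vector. Then $Q/(1-w)P$ has order $27/3=9$. So if $3$ divides $\ell$ there are nine simple modules, although $s(w)=r$.

(ii) Let $G=SL_3$ and $(w_1,w_2)=(s_1,s_2)$. Then $\Gamma=0$ and $y=(s_2s_1,s_1s_2)$. Evaluating $\omega$ gives $\EO(g)\cong\Mat_{\ell^2}(S)$, where $S$ is generated by $x_1,x_2,x_1',x_2'$ subject to
\[
x_i^\ell=x_i'^{\,\ell}=0,\qquad x_1x_2=x_2x_1,\qquad x_1'x_2'=x_2'x_1',\qquad x_ix_j'=\ep^2x_j'x_i .
\]
So a block with a single simple module need not be a matrix ring over a commutative algebra.

(iii) Let $G=SL_4$ and $w_2=w_0$, and let $w_0w_1$ be $s_2s_1s_3s_2$ or $s_1s_2s_1s_3$. In both cases $l(w_1)=2$, $s(w)=2$ and $\mathfrak S=\emptyset$. Four arrows leave each vertex in the first case, and three in the second. So the four numbers $l(w_1)$, $l(w_2)$, $s(w)$, $|\mathfrak S|$ considered in \cite[1.9]{BG1} do not determine $\EO(g)$.

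(iv) Let $b\in X_{w,e}$, where $w$ is a product of distinct simple reflections and $J=\supp w$. Then $(1-w)P=Q_J$, and $\Phi(w)$ contains every positive root outside $Q_J$. The nilradical of a parabolic subalgebra is generated by its first graded piece. So every arrow for $\UP(b)$ is a loop or has the form $a\to a+\alpha_j$ with $j\notin J$. Loops occur exactly when $\Phi(w)$ meets $Q_J$, that is, when two vertices of $J$ are adjacent. This answers the question in \cite[Remark 6.9]{BG1}.

\section{Isomorphisms of blocks}
\subsection{}\label{first}
From now on we assume that $\ell>2n_0$ for every root system considered, with $n_0$ as in \ref{I3}. In particular $\ell>n_0+1$.

Let $R=\uu[y]$, and fix a reduced word for $y$ with first letter $i$. Put $\alpha=\alpha_i$, $E=E_i$ and $R'=T_i\uu[s_iy]$. Then $R=\bigoplus_{n<\ell}R'E^n$, and the map
\[
\delta(x)=Ex-\ep^{(\alpha,|x|)}xE
\]
preserves $R'$. If $\gamma+n\alpha$ is a degree of $R'$, then $s_i\gamma-n\alpha$ has nonnegative coefficients. Hence
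\begin{equation}\label{nilp}
\delta^{n_0+1}(R'_\gamma)=0\qquad(\gamma\in\Psi_y).
\end{equation}

\begin{lem}
If $\delta(R')=0$, then $\alpha$ is not in the rational span of $\Psi_y\setminus\{\alpha\}$.
\end{lem}
\begin{proof}
Put $z=s_iy$. We must show that $i\notin\supp z$. For $x\in\uu[z]$ we have
\[
T_i^{-1}\delta(T_ix)=K_i^{-1}(xF_i-F_ix),
\]
so $F_i$ commutes with $\uu[z]$ in $\uu$. By \cite[6.15, 6.17]{J}, the commutator $xF_i-F_ix$ is a nonzero multiple of $r_i(x)K_i-K_i^{-1}r_i'(x)$. Here $r_i(x),r_i'(x)\in\uu^+$, and $r_i$ is adjoint, up to a scalar, to right multiplication by $F_i$. Thus $r_i(x)=0$, and $\uu^-F_i$ lies in the annihilator $\uu[z]^\perp$.

By \ref{strata}, $\uu[z]^\perp$ is spanned by the decreasing monomials which involve some $F_{\beta_k}$ with $k>l(z)$, for a word beginning with $z$. These span a right ideal. Hence $\uu^-F_i\uu^-\subseteq\uu[z]^\perp$, and no degree of $\uu[z]$ involves $\alpha_i$.
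\end{proof}

\subsection{}\label{rigid}
The next lemma says that $R$ has no hidden gradings, even on a covering.

\begin{lem}
Let $L$ be a subgroup of $Q$ containing $\Psi_y$. Suppose that degree-preserving linear bijections $F_\mu:R\to R$, $\mu\in L$, satisfy
\begin{equation}\label{family}
F_\mu(xx')=F_{\mu+|x'|}(x)F_\mu(x').
\end{equation}
Then there is a function $f:L\to\C^*$ with $F_\mu(x)=f(\mu+|x|)f(\mu)^{-1}x$. The same holds for every twist of $R$.
\end{lem}
\begin{proof}
Condition (\ref{family}) is unchanged by twisting. Call a family of the asserted form a coboundary. We may divide $F$ by a coboundary at any time, and we use induction on $l(y)$.

By Lemma \ref{gens}, $F_\mu(E_\gamma)=c(\mu,\gamma)E_\gamma$ for $\gamma\in\II_y$. After dividing by a coboundary we have $c(\mu,\alpha)=1$ for all $\mu$. Take $\gamma\in\II_y\setminus\{\alpha\}$, and let $n$ be minimal with $\delta^n(E_\gamma)=0$. By (\ref{nilp}), $n<\ell$.

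The $n+1$ words $E^{n-k}E_\gamma E^k$ span the same space as the $n$ independent elements $\delta^m(E_\gamma)E^{n-m}$, $0\leq m<n$. So up to a scalar the words satisfy exactly one linear relation, namely $\delta^n(E_\gamma)=0$. Its coefficients are nonzero multiples of Gaussian binomial coefficients, and these are nonzero because $n<\ell$. The words are eigenvectors of $F_\mu$ with eigenvalues $c(\mu+k\alpha,\gamma)$, so these eigenvalues are all equal. It follows that $F_{\mu+\alpha}=F_\mu$, and hence that $F_\mu$ commutes with $\delta$.

The elements $\delta^m(E_\gamma)$, for $m\geq 0$ and $\gamma\in\II_y\setminus\{\alpha\}$, generate a $\delta$-stable subalgebra $R''\subseteq R'$. Then $\sum_nR''E^n$ is a subalgebra containing the generators of $R$, so $R''=R'$. Therefore each $F_\mu$ preserves $R'$.

By induction we can divide by another coboundary, and assume instead that $F_\mu$ is the identity on $R'$ and that $F_\mu(E)=c(\mu)E$. Apply $F_\mu$ to the equation $Ex=\ep^{(\alpha,|x|)}xE+\delta(x)$, for nonzero homogeneous $x\in R'$. This gives
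\[
c(\mu+|x|)=c(\mu),\qquad c(\mu)\delta(x)=\delta(x).
\]
If $\delta(R')\neq0$, then $c=1$. Otherwise $c$ is a function on $L/\Z(\Psi_y\setminus\{\alpha\})$, and $\alpha$ has infinite order in this group by Lemma \ref{first}. So $c(\mu)=f(\mu+\alpha)f(\mu)^{-1}$ for a function $f$ on this group.
\end{proof}

\subsection{}\label{reduction}
Consider triples $(y,\Lambda,\omega)$, where $y$ is an element of some Weyl group, $\Lambda$ has finite index in $M=\Z\Psi_y$, and $\omega$ is an alternating bicharacter of $\Lambda$. Put
\[
\CC(y,\Lambda,\omega)=\CC(\uu[y]^\sigma,\Lambda),\qquad\text{where }[\sigma]=\omega\text{ on }\Lambda.
\]
By Corollary \ref{quiver}(iv), the basic algebra of each of our blocks has this form.

Given a lattice isomorphism $\phi:M\to M'$, call a linear map $\phi$-\emph{graded} if it sends degree $\gamma$ to degree $\phi\gamma$. If there is a $\phi$-graded linear bijection $\uu[y]\to\uu[y']$, then $\phi\Psi_y=\Psi_{y'}$. Indeed, the roots are the primitive vectors in the support of the logarithm of the Hilbert series $\prod_{\beta\in\Psi_y}(1-e^{\ell\beta})/(1-e^\beta)$.

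\begin{thm}
The algebras $\CC(y,\Lambda,\omega)$ and $\CC(y',\Lambda',\omega')$ are isomorphic if and only if there exist
\begin{itemize}
\item an isomorphism $\phi:M\to M'$ with $\phi\Lambda=\Lambda'$,
\item a cocycle $\zeta$ on $M$ with $[\zeta]\cdot\phi^*\omega'=\omega$ on $\Lambda$, and
\item a $\phi$-graded algebra isomorphism $\uu[y]^\zeta\to\uu[y']$.
\end{itemize}
\end{thm}
\begin{proof}
The conditions are sufficient by the last sentence of \ref{peel}. For the converse, call the two algebras $\CC$ and $\CC'$, put $R=\uu[y]^\sigma$ and $S=\uu[y']^{\sigma'}$, and let $\Theta:\CC\to\CC'$ be an isomorphism. After composing with an inner automorphism, we have $\Theta(e_a)=e_{a'}$ for a bijection $a\mapsto a'$ from $M/\Lambda$ to $M'/\Lambda'$.

\emph{Step 1: a maximal torus.} Let $\mathbb G$ be the algebraic group of automorphisms of $\CC$ which fix every $e_a$. Let $\mathbb T\subseteq\mathbb G$ be the torus of those which act on $R_\gamma e_a$ by
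\[
\chi(\gamma)f(a+\gamma)f(a)^{-1},\qquad \chi\in\mathrm{Hom}(M,\C^*),\quad f:M/\Lambda\to\C^*.
\]
The weight spaces of $\mathbb T$ in $\CC e_a$ are the nonzero spaces $R_\gamma e_a$. So an element of $\mathbb G$ centralising $\mathbb T$ is given by a $\Lambda$-periodic family satisfying (\ref{family}). By Lemma \ref{rigid} this family is the coboundary of some $f:M\to\C^*$.

By periodicity, for $\lambda\in\Lambda$ the ratio $f(\mu+\lambda)/f(\mu)$ does not depend on $\mu$. It is a character of $\Lambda$. Extend it to a character $\chi$ of $M$; then $f/\chi$ is periodic. Thus $\mathbb T$ is its own centraliser, so it is a maximal torus. Since maximal tori are conjugate, we may assume that $\Theta\mathbb T\Theta^{-1}=\mathbb T'$.

\emph{Step 2: $\Theta$ is linear on degrees.} Now $\Theta(R_\gamma e_a)=S_{\psi(a,\gamma)}e_{a'}$ for some $\psi(a,\gamma)\in M'$, whenever $R_\gamma\neq0$. For each real linear form $\nu$ on $M'$, the character $\exp\nu$ gives an element of $\mathbb T'$. Transport it to $\mathbb T$ and take logarithms of the absolute values of its eigenvalues. This shows that
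\[
\psi(a,\gamma)=\phi(\gamma)+p(a+\gamma)-p(a)
\]
for a linear map $\phi:M\to M'\otimes\mathbb R$ and a function $p:M/\Lambda\to M'\otimes\mathbb R$.

Since $\Theta$ preserves the radical and its square, $\psi(a,-)$ maps $\II_y$ bijectively onto $\II_{y'}$. So
\[
\sum_{\beta\in\II_y}\big(p(a+\beta)-p(a)\big)
\]
is independent of $a$. Summing over $a$ shows that it is zero. As $\II_y$ generates the finite group $M/\Lambda$, the maximum principle shows that each coordinate of $p$ is constant. Hence $\psi(a,\gamma)=\phi(\gamma)$. The same argument applies to $\Theta^{-1}$, so $\phi$ is an isomorphism $M\to M'$. Finally $(a+\gamma)'=a'+\phi\gamma$, which gives $\phi\Lambda=\Lambda'$.

\emph{Step 3: the cocycle.} Write $\Theta(xe_\mu)=F_\mu(x)e_{\mu'}$, and regard $F_\mu$ as a $\Lambda$-periodic function of $\mu\in M$. The $F_\mu:R\to S$ are $\phi$-graded bijections satisfying (\ref{family}). For fixed $\nu\in M$, Lemma \ref{rigid} applies to the family $F_\mu^{-1}F_{\mu+\nu}$. So there is a unique function $\eta:M\times M\to\C^*$ with $\eta(0,\nu)=1$ and
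\[
F_{\mu+\nu}(x)=\eta(\mu+|x|,\nu)\,\eta(\mu,\nu)^{-1}F_\mu(x).
\]
By uniqueness, $\eta(\mu,\nu+\nu')\eta(\nu,\nu')=\eta(\mu+\nu,\nu')\eta(\mu,\nu)$, and $\eta(\mu,\lambda)=1$ for $\lambda\in\Lambda$. Thus $\eta$ is a cocycle, and $[\eta]=1$ on $\Lambda$. Moreover (\ref{family}) gives
\[
F_0(xx')=\eta(|x|,|x'|)F_0(x)F_0(x').
\]
So $F_0$ is the required isomorphism, with $\zeta=\sigma\eta^{-1}(\phi^*\sigma')^{-1}$.
\end{proof}

\section{The simply-laced case}
\subsection{}\label{tight}
In this section all root systems are simply-laced. Define a Dynkin diagram $\GG(y)$ with vertex set $\supp y$, by keeping an edge $\{i,j\}$ of the original diagram exactly when $s_is_js_i\leq y$ in the Bruhat order. Call $y$ \emph{tight} if $\GG(y)$ is the whole diagram.

If an edge within $\supp y$ is deleted, then in a reduced word for $y$ all occurrences of one of its endpoints precede all occurrences of the other. The diagram is a forest. So we can number the components $J_1,\dots,J_m$ of $\GG(y)$ compatibly with these orders, and then commute letters to obtain
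\[
y=y_1\cdots y_m,\qquad \supp y_k=J_k.
\]
The element $\bar y=(y_1,\dots,y_m)$ of the Weyl group of $\GG(y)$ is tight.

Let $\bar Q=\bigoplus_k Q_{J_k}$ be the root lattice of $\GG(y)$. Let $\pi:\bar Q\to\Z\Psi_y$ act on $Q_{J_k}$ as $y_1\cdots y_{k-1}$. This is unitriangular, so it is an isomorphism. Define a bicharacter $\kappa$ of $\bar Q$ as follows: for $\gamma\in Q_{J_k}$ and $\gamma'\in Q_{J_{k'}}$,
\[
\kappa(\gamma,\gamma')=\begin{cases}\ep^{(\pi\gamma,\pi\gamma')}&\text{if }k<k',\\ 1&\text{if }k\geq k'.\end{cases}
\]

\begin{lem}
There is a $\pi$-graded algebra isomorphism $\uu[\bar y]^\kappa\to\uu[y]$.
\end{lem}
\begin{proof}
Use a word for $y$ obtained by concatenating words for the $y_k$. The root vectors belonging to $y_k$ generate a copy of $\uu[y_k]$, with degrees in $\pi Q_{J_k}$. Suppose that $\beta_j$ and $\beta_{j'}$, with $j<j'$, belong to different factors. The sum of the lattices $\pi Q_{J_k}$ is direct. So a nonzero term on the right of (\ref{LS}) would express $\beta_j$ as a sum of later roots, which is impossible by \ref{roots}. Hence $E_{\beta_j}E_{\beta_{j'}}=\ep^{(\beta_j,\beta_{j'})}E_{\beta_{j'}}E_{\beta_j}$, as required.
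\end{proof}

The same construction and proof apply to any factorisation of $y$ whose factors have disjoint supports.

\subsection{}\label{source}
Let $h$ be a character of the grading group of an algebra. An $h$-\emph{derivation} is a linear map $\partial$ such that
\[
\partial(xx')=\partial(x)x'+h(|x|)\,x\,\partial(x').
\]
Suppose that $\partial$ is an $h$-derivation of degree $-\beta$, and $\partial'$ is an $h'$-derivation of degree $-\beta'$. Direct expansion shows that
\begin{equation}\label{comm}
\partial\partial'-h'(\beta)\partial'\partial\ \text{ is an $hh'$-derivation whenever }\ h(\beta')h'(\beta)=1.
\end{equation}

A \emph{source} in a twist of $\uu[y]$ is a triple $(\beta,h,\partial)$ with the following properties.
\begin{itemize}
\item $\beta\in\II_y$ and $h(\beta)=\ep^{-2}$.
\item $\partial$ is an $h$-derivation of degree $-\beta$, with $\partial E_\beta=1$.
\item The $(n_0+1)$st power of the map $x\mapsto E_\beta x-h(|x|)^{-1}xE_\beta$ kills every $x\in\ker\partial$ whose degree lies in $\Psi_y$.
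\end{itemize}
When two root systems are compared we use the larger $n_0$. Then $\phi$-graded algebra isomorphisms carry sources to sources, after rescaling $\partial$.

In the situation of \ref{first}, the algebra $R^\zeta$ has a \emph{standard} source, given by
\begin{equation}\label{standard}
\beta=\alpha,\qquad h(\gamma)^{-1}=\ep^{(\alpha,\gamma)}[\zeta](\alpha,\gamma),\qquad \ker\partial=R'.
\end{equation}
Indeed, the assignments $\partial E=1$ and $\partial R'=0$ respect the skew polynomial relations and the relation $E^\ell=0$. The third property is (\ref{nilp}).

\begin{lem}
If $y$ is tight, then every source in $\uu[y]$ is the standard source of some reduced word for $y$.
\end{lem}
\begin{proof}
Let $(\beta,h,\partial)$ be a source, and put $E=E_\beta$. Choose a reduced word for $y$ in which $\beta=\beta_j$ with $j$ as small as possible. Put $R_k=\uu[y_{\leq k}]$. As in (\ref{standard}), $R_k$ has an $\ep^{(\beta_k,-)}$-derivation $\partial_k$ with $\partial_kE_{\beta_k}=1$ and kernel $R_{k-1}$.

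\emph{Step 1: $\partial$ preserves $R_j$, and for $k>j$ we have}
\begin{equation}\label{later}
\partial E_{\beta_k}=0,\qquad h(\beta_k)=\ep^{-(\beta,\beta_k)}.
\end{equation}
We use descending induction on $k$. Suppose that $k>j$ and that $\partial$ preserves $R_k$, and put $b=E_{\beta_k}$. The root $\beta_k$ is indecomposable in $\Psi_{y_{\leq k}}$, so $\partial b=0$.

Put $\lambda=h(\beta_k)^{-1}$ and $\mu=\ep^{(\beta,\beta_k)}$. Write $\mathsf L$ and $\mathsf R$ for left and right multiplication. Then
\[
\prod_{m=0}^{n_0}\big(\mathsf L_E-\lambda\ep^{2m}\mathsf R_E\big)\,b=0,\qquad
\prod_{m=0}^{n_0}\big(\mathsf R_b-\mu\ep^{2m}\mathsf L_b\big)\,E=0.
\]
The first equation is part of the definition of a source. The left side of the second lies in $R_{k-1}$ and has degree $\beta+(n_0+1)\beta_k$. The map $-y_{\leq k-1}^{-1}$ sends this degree to a root minus $(n_0+1)\alpha_{i_k}$, so it is not a degree of $R_{k-1}$.

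Apply $\partial_k$ to the first equation and $\partial$ to the second. Since $E^{n_0+1}$ and $b^{n_0+1}$ are nonzero, we obtain $\mu=\lambda\ep^{2m}$ and $\lambda=\mu\ep^{2m'}$ for some $0\leq m,m'\leq n_0$. As $\ell>2n_0$, this forces $m=m'=0$. So $\lambda=\mu$, which proves (\ref{later}).

By (\ref{comm}), $\partial\partial_k-\mu\partial_k\partial$ is a skew derivation of $R_k$. Both $\partial$ and $\partial_k$ send the minimal generators of $R_k$ to scalars, so this derivation is zero. Hence $\partial$ preserves $\ker\partial_k=R_{k-1}$, and the induction continues.

If $j=1$, then (\ref{later}) says that the source is standard. We suppose that $j>1$ and derive a contradiction.

\emph{Step 2: the roots just before $\beta$.} Put $x=y_{\leq j}$ and $m=i_j$. By minimality of $j$, every reduced word for $x$ ends in $s_m$. So $x\alpha_i>0$ for all $i\neq m$. Let $\lev(\gamma)$ be the coefficient of $\alpha_m$ in $-x^{-1}\gamma$. Then $\lev\geq1$ on $\Psi_x$, and $\lev(\beta)=1$. In particular, the only degree of $R_j$ with level at most $0$ is $0$.

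Let $j'<j$ be the previous position of the letter $m$, or $0$ if there is none. For $j'<p<j$ we have $-x^{-1}\beta_p=s_m\xi$, where $\xi$ is a positive root not involving $\alpha_m$. So
\[
\lev(\beta_p)=-(\xi,\alpha_m)=(\beta_p,\beta).
\]
This number is at least $1$, and it is at most $1$ because the root system is simply-laced. Thus $\partial E_{\beta_p}$ has level $0$ and nonzero degree, so it vanishes. Applying $\partial$ to (\ref{LS}) for the pair $(p,j)$ now gives $h(\beta_p)=\ep$. In summary,
\begin{equation}\label{between}
\lev(\beta_p)=(\beta_p,\beta)=1,\qquad\partial E_{\beta_p}=0,\qquad h(\beta_p)=\ep\qquad(j'<p<j).
\end{equation}

\emph{Step 3: the case $j'=0$.} Taking $p=j-1$ in (\ref{between}) shows that $i=i_{j-1}$ is adjacent to $m$. Since $y$ is tight and $m$ does not occur before position $j$, the letter $i$ occurs again after position $j$. Therefore $\beta_{j-1}=-y_{\leq j-1}\alpha_i$ lies in the integral span of the $\beta_k$ with $k\geq j$. On this span $h=\ep^{-(\beta,-)}$, by (\ref{later}). So $h(\beta_{j-1})=\ep^{-1}$, contradicting (\ref{between}).

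\emph{Step 4: the case $j'>0$.} Put $\gamma=\beta_{j'}$. Telescoping from $y_{\leq j'}\alpha_m=-\gamma$ to $y_{\leq j-1}\alpha_m=\beta$ gives
\[
\gamma+\beta=\sum_p\beta_p,
\]
summed over those $p$ with $j'<p<j$ and $i_p$ adjacent to $m$. Let $k$ be the number of terms. By (\ref{between}),
\[
\lev(\gamma)=k-1,\qquad(\gamma,\beta)=k-2,\qquad h(\gamma)=\ep^{k+2}.
\]
In particular $k\leq3$. Put $u=E_\gamma$ and $u'=\partial u$. By (\ref{LS}) and (\ref{between}), $\partial$ kills $uE-\ep^{k-2}Eu$. That is,
\begin{equation}\label{last}
u'E-\ep^{k-4}Eu'+(\ep^{k+2}-\ep^{k-2})u=0 .
\end{equation}
Hence $u'\neq0$. Its level is $k-2$, so $k=3$. Then $\lev(\gamma)=2$, so $n_0\geq2$ and $\ell\geq5$. Also $\partial u'=0$, since it has level $0$ and nonzero degree. Applying $\partial$ to (\ref{last}) gives
\[
0=(\ep^7-\ep^{-1}+\ep^5-\ep)u'=\ep^{-1}(\ep^6-1)(\ep^2+1)u'.
\]
This is impossible for odd $\ell\geq5$.
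\end{proof}

\subsection{}\label{graded}
We can now solve the graded problem.

\begin{prop}
Let $y$ and $y'$ be tight, and suppose that there is a $\phi$-graded algebra isomorphism $\uu[y]^\zeta\to\uu[y']$. Then $\phi$ is induced by an isomorphism of Dynkin diagrams which takes $y$ to $y'$, and $[\zeta]=1$.
\end{prop}
\begin{proof}
We use induction on $l(y)$, the case $y=e$ being empty. Let $i$ be the first letter of a word for $y$. Transport the standard source (\ref{standard}) to $\uu[y']$ and apply Lemma \ref{source}. We find that $\phi\alpha_i=\alpha_{i'}$, where $i'$ is the first letter of a word for $y'$, and that
\begin{equation}\label{char}
\ep^{(\alpha_i,\gamma)}[\zeta](\alpha_i,\gamma)=\ep^{(\alpha_{i'},\phi\gamma)}\qquad(\gamma\in Q).
\end{equation}
Put $z=s_iy$, $z'=s_{i'}y'$ and $\psi=s_{i'}\phi s_i$. Restricting to the kernels of the two derivations gives a $\psi$-graded isomorphism $\uu[z]^{s_i^*\zeta}\to\uu[z']$. Comparing ranks, we see that $i\in\supp z$ if and only if $i'\in\supp z'$.

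Suppose first that $i\notin\supp z$. By tightness, $i$ and $i'$ are isolated vertices, and $z$ and $z'$ are tight for the remaining diagrams. The result follows from the induction hypothesis and (\ref{char}).

Suppose now that $i\in\supp z$. Since $y$ is tight, every edge missing from $\GG(z)$ has the form $\{i,m\}$, with all letters $m$ preceding all letters $i$ in a word for $z$. Let $J_1$ be the union of the branches at $i$ which begin with such a vertex $m$, and let $J_2$ be its complement. Then $z=z_1z_2$, with $z_k$ tight for $J_k$, and $\bar z=(z_1,z_2)$.

Form $\pi$ and $\kappa$ for this factorisation, as in \ref{tight}. We identify $\bar Q$ with $Q$ as a group, and write $\langle\,,\rangle$ for the form of $\GG(z)$. Thus $\pi$ is the identity on $Q_{J_1}$ and is $z_1$ on $Q_{J_2}$. Do the same for $z'$. By Lemma \ref{tight} and the induction hypothesis, $\bar\psi=\pi'^{-1}\psi\pi$ is induced by an isomorphism $\GG(z)\to\GG(z')$ taking $\bar z$ to $\bar z'$, and
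\begin{equation}\label{forms}
[\kappa]\cdot(s_i\pi)^*[\zeta]=\bar\psi^*[\kappa'].
\end{equation}

It remains to recover the missing edges. Put
\[
\nu=\pi^{-1}\alpha_i=\alpha_i+(1-z_1)\alpha_i,
\]
and define $\nu'$ likewise. Then $\bar\psi\nu=\nu'$. The only positive coefficient of $\nu$ is that of $\alpha_i$, so $\bar\psi\alpha_i=\alpha_{i'}$.

Put $\gamma=s_i\pi\xi$ in (\ref{char}), and use (\ref{forms}) together with $\alpha_i=-s_i\pi\nu$. This shows that $\bar\psi$ carries the character
\[
\xi\longmapsto\ep^{-(\alpha_i,\pi\xi)}[\kappa](\nu,\xi)
\]
to its primed counterpart. For $\xi\in Q_{J_1}$ the exponent of $\ep$ here is $-((1+z_1)\alpha_i,\xi)$. For $\xi\in Q_{J_2}$ it is $-(\alpha_i,\xi)$. In both cases it equals
\[
\langle\nu,\xi\rangle-2(\alpha_i,\xi).
\]
Since $\bar\psi$ preserves $\langle\,,\rangle$, we conclude that $(\alpha_i,\alpha_j)\equiv(\alpha_{i'},\bar\psi\alpha_j)$ modulo $\ell$ for every $j$. For $j\neq i$ both numbers are $0$ or $-1$, so they are equal.

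Therefore $\bar\psi$ is an isomorphism of the whole diagrams. It takes $J_k$ to $J_k'$ and $z_k$ to $z_k'$, and so it takes $y$ to $y'$. It also intertwines $\pi$, $\kappa$ and $s_i$ with their primed counterparts. Hence $\phi=\bar\psi$, and (\ref{forms}) gives $[\zeta]=1$.
\end{proof}

\subsection{}\label{iso}
Let $F$ be $\EO(g)$ or $\UP(b)$, with $y$, $\Lambda$ and $\omega$ as in \ref{main}. Form $\bar y$, $\pi$ and $\kappa$ as in \ref{tight}, and put
\[
\bar\Lambda=\pi^{-1}(\Lambda),\qquad \bar\omega=[\kappa]|_{\bar\Lambda}\cdot\pi^*\omega,\qquad
\mathcal D(F)=\big(\GG(y),\ \bar y,\ \bar\Lambda,\ \bar\omega\big).
\]
An isomorphism of such quadruples is an isomorphism of the Dynkin diagrams which matches the other three entries. The quadruple is computed from $(w_1,w_2)$, or from $w$, using only the action of the Weyl group on the weight lattice.

\begin{thm}
Let $F$ and $F'$ be fibres of quantised function algebras or quantised Borel algebras of simply-laced groups, at the same $\ep$. Suppose that $\ell>2n_0$ for both groups.

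(i) A block of $F$ is Morita equivalent to a block of $F'$ if and only if $\mathcal D(F)\cong\mathcal D(F')$.

(ii) For $g\in X_{w_1,w_2}$ and $g'\in X_{w_1',w_2'}$ in the same group $G$, we have $\EO(g)\cong\EO(g')$ if and only if
\[
\mathcal D(\EO(g))\cong\mathcal D(\EO(g'))\quad\text{and}\quad|\mathfrak S|=|\mathfrak S'|,
\]
where $\mathfrak S$ and $\mathfrak S'$ are as in Corollary \ref{quiver}(v).

(iii) For $b,b'\in B^-$, we have $\UP(b)\cong\UP(b')$ if and only if their quadruples are isomorphic and they have the same number of blocks, as given by Corollary \ref{quiver}(iv).
\end{thm}
\begin{proof}
By Corollary \ref{quiver}(iv) and Lemma \ref{tight}, the basic algebra of every block of $F$ is $\CC(\bar y,\bar\Lambda,\bar\omega)$. Isomorphic quadruples clearly give isomorphic basic algebras.

Conversely, suppose that the basic algebras are isomorphic. Take $\phi$ and $\zeta$ from Theorem \ref{reduction}. By Proposition \ref{graded}, $\phi$ is a diagram isomorphism taking $\bar y$ to $\bar y'$, and $[\zeta]=1$. So $\phi$ also matches $\bar\Lambda$ with $\bar\Lambda'$ and $\bar\omega$ with $\bar\omega'$. This proves (i).

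Finally, $F$ is a direct sum of copies of $\Mat_d(\CC(\bar y,\bar\Lambda,\bar\omega))$. Its dimension is $\ell^{\dim G}$ in (ii) and $\ell^{\dim B^-}$ in (iii). So the quadruple and the number of blocks determine $d$. Parts (ii) and (iii) follow.
\end{proof}

\end{document}
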